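\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\USp}{\mathrm{USp}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Var}{\mathrm{Var}}
\renewcommand{\pmod}[1]{\,(\mathrm{mod}\,#1)}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\title{Symplectic distributions for divisor sums in $\F_q[T]$ by counting square roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{KL} Kuperberg and Lal\'in showed that, as $q\to\infty$, the variance of the sum of $d_k(f)$ over the quadratic residues modulo an irreducible $P\in\F_q[T]$ is given by a symplectic matrix integral. We give a simpler proof, with an explicit error term for every odd $q$. The monodromy theorem of Katz and Sarnak is replaced by a count of square roots, and no inclusion-exclusion over factorization patterns is needed. The proof also applies to convolutions of the von Mangoldt function.
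\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof that divisor sums over quadratic residues in $\F_q[T]$ are governed by the unitary symplectic group. We parametrize an irreducible modulus by one of its roots, and we look at the associated hyperelliptic curve $2$-adically. With these two choices, the monodromy group can be found by an elementary count.

Throughout, $q$ is an odd prime power, $\mathcal M_n$ is the set of monic polynomials of degree $n$ in $\F_q[T]$, and $\mathcal P_n$ is the subset of irreducible ones. The \emph{divisor function} $d_k(f)$ counts the ordered factorizations of a monic $f$ into $k$ monic factors. The \emph{secular coefficients} of a matrix $U$ are defined by $\det(I+xU)=\sum_j\Sc_j(U)x^j$.

Keating, Rodgers, Roditty-Gershon, and Rudnick \cite{KR3} expressed the variance of $d_k$ in short intervals and in arithmetic progressions, as $q\to\infty$, through integrals of secular coefficients over the unitary group. Kuperberg and Lal\'in \cite{KL} found that quadratic residues lead to the compact symplectic group $\USp(2g)$. For a function $a$ on monic polynomials and $P\in\mathcal P_{2g+1}$, set
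\[
\mathcal S_{a,n}(P):=\sum_{\substack{f\in\mathcal M_n,\ P\nmid f\\ f\equiv\square\pmod P}}a(f)
\]
and
\[
\Var(\mathcal S_{a,n}):=\frac1{\#\mathcal P_{2g+1}}\sum_{P\in\mathcal P_{2g+1}}\Bigg|\mathcal S_{a,n}(P)-\frac12\sum_{\substack{f\in\mathcal M_n\\P\nmid f}}a(f)\Bigg|^2.
\]
We prove their main theorem \cite[Theorem 1.1]{KL}, to which we add an error term. All integrals are taken with respect to the Haar probability measure.

\begin{thm}\label{thm:main}
Let $g,k\geq1$ and $1\le n\le 2gk$. As $q\to\infty$, uniformly for $P\in\mathcal P_{2g+1}$,
\begin{equation}\label{eq:mean}
\mathcal S_{d_k,n}(P)\sim\frac12\sum_{\substack{f\in\mathcal M_n\\P\nmid f}}d_k(f)\sim\frac{q^n}2\binom{k+n-1}{k-1},
\end{equation}
and
\begin{equation}\label{eq:var}
\Var(\mathcal S_{d_k,n})\sim\frac{q^n}4\int_{\USp(2g)}\Bigg|\sum_{\substack{j_1+\cdots+j_k=n\\0\le j_1,\dots,j_k\le2g}}\Sc_{j_1}(U)\cdots\Sc_{j_k}(U)\Bigg|^2dU.
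\end{equation}
For every odd $q$, the two sides of \eqref{eq:var} differ by at most $(2g+1)!\binom{2gk}{n}^2q^{n-1/2}$.
\end{thm}

The characteristic may vary with $q$. The condition $n\geq1$ is implicit in \cite{KL}: for $n=0$ the first two quantities in \eqref{eq:mean} are $1$ and $1/2$, while both sides of \eqref{eq:var} equal $1/4$.

The substance of Theorem \ref{thm:main} is the equidistribution of the Frobenius classes of the curves $y^2=P(x)$. The proof in \cite[Section 3]{KL}, based on an argument of Katz, starts from the theorem of Katz and Sarnak \cite[Theorem 10.1.16]{KS} that the pencil $y^2=(x-t)h(x)$ has full symplectic monodromy. It transfers this to one family for each partition of $2g+1$ and applies Deligne's equidistribution theorem to each family. It then isolates the irreducible polynomials by M\"obius inversion on the poset of partitions.

The monodromy theorem is itself a substantial input. The proofs of Katz and Sarnak and of Hall \cite{Hall} determine the local monodromy at the singular fibers, establish irreducibility, and invoke a theorem on groups generated by transvections. A'Campo \cite{ACampo} computes the action of the braid group over $\C$, and this result must then be carried to positive characteristic, as in the work of Yu \cite{Yu}. Achter and Pries \cite{AP} argue by induction on the genus, degenerating to stable curves.

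Our proof uses a single family, with no singular fibers and no lifting to characteristic zero. It rests on the identity
\[
\binom{2g+1}2=g(2g+1)=\dim\Sp_{2g}.
\]
The $4$-torsion field of the Jacobian of $y^2=\prod_{i=1}^{2g+1}(x-a_i)$ contains the $\binom{2g+1}2$ independent square roots $\sqrt{a_i-a_j}$. This forces the monodromy group to fill the level $2$ congruence subgroup modulo $4$, and repeated squaring gives the same conclusion modulo every power of $2$. The group is trivial modulo $2$, and this bounds the Betti numbers in the error term.

Apart from textbook facts, we quote only the Riemann Hypothesis for curves, Grothendieck's trace formula, and Deligne's bound on weights (Theorem \ref{thm:GD}). These general results also underlie \cite{KL}, through Deligne's equidistribution theorem. We assume no monodromy or equidistribution theorem.

The closest earlier work is that of Yelton \cite{Y1,Y2}, and the monodromy group that we compute is known; see \cite{ACampo}, \cite{Yu}, and \cite[Theorem 1.1]{Y1}. Following Yu, Yelton uses the same numerical coincidence to deduce the $4$-torsion field from A'Campo's topological theorem \cite[Proposition 3.1]{Y1}. Our observation is that this deduction can be reversed, because both steps of the reverse argument have short direct proofs. The sources of the individual steps are indicated where they occur.

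We obtain at the same time the parallel result \cite[Theorem 1.5]{KL} for the $k$-fold Dirichlet convolution $\Lambda_k$ of the von Mangoldt function.

\begin{thm}\label{thm:vM}
Let $g\geq1$ and $1\le k\le n$. As $q\to\infty$, uniformly for $P\in\mathcal P_{2g+1}$,
\[
\mathcal S_{\Lambda_k,n}(P)\sim\frac12\sum_{\substack{f\in\mathcal M_n\\P\nmid f}}\Lambda_k(f)\sim\frac{q^n}2\binom{n-1}{k-1},
\]
and
\[
\Var(\mathcal S_{\Lambda_k,n})\sim\frac{q^n}4\int_{\USp(2g)}\Bigg|\sum_{\substack{j_1+\cdots+j_k=n\\1\le j_1,\dots,j_k}}\Tr(U^{j_1})\cdots\Tr(U^{j_k})\Bigg|^2dU.
\]
\end{thm}

The theorems of \cite{KL} on sectors, short intervals, and arithmetic progressions involve other families of characters, and we do not treat them.

Section \ref{sec:L} reduces both theorems to averages over Frobenius classes. Section \ref{sec:monodromy} computes the monodromy group, and Section \ref{sec:equi} derives equidistribution. Section \ref{sec:averages} completes the proofs.

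\section{Preliminaries on quadratic characters and $L$-functions}\label{sec:L}

In this section we carry out the standard reduction used in \cite{KR3,KL}; see \cite{Rosen} for background. From now on $m=2g+1$.

For $P\in\mathcal P_m$, let $\chi_P(f)=\big(\frac Pf\big)$, and let $C_P$ be the smooth projective curve of genus $g$ given by $y^2=P(x)$. A bar over a variety denotes base change to $\overline\F_q$, and $\Fr$ denotes the geometric Frobenius. The $L$-function of $\chi_P$ is the numerator of the zeta function of $C_P$. By Weil's Riemann Hypothesis and the functional equation, there is a conjugacy class $\Theta_P$ in $\USp(2g)$ such that
\begin{equation}\label{eq:L}
\mathcal L(u,\chi_P):=\sum_{f\text{ monic}}\chi_P(f)u^{\deg f}
=\det\big(I-u\Fr\mid H^1(\overline C_P,\Q_2)\big)=\det(I-uq^{1/2}\Theta_P).
\end{equation}

Let $F_{d_k,n}(U)$ and $F_{\Lambda_k,n}(U)$ be the sums inside the absolute values in the integrals of Theorems \ref{thm:main} and \ref{thm:vM}. Both are real on $\USp(2g)$, since eigenvalues come in conjugate pairs.

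\begin{lem}\label{lem:reduction}
For $a=d_k$ or $a=\Lambda_k$, we have
\[
\mathcal S_{a,n}(P)-\frac12\sum_{\substack{f\in\mathcal M_n\\P\nmid f}}a(f)=\pm\frac{q^{n/2}}2F_{a,n}(\Theta_P).
\]
\end{lem}

\begin{proof}
The left side equals $\frac12\sum_{f\in\mathcal M_n}a(f)\big(\frac fP\big)$, and quadratic reciprocity gives $\big(\frac fP\big)=(-1)^{n(q-1)/2}\chi_P(f)$. For $a=d_k$, the sum $\sum_{f\in\mathcal M_n}a(f)\chi_P(f)$ is the coefficient of $u^n$ in $\mathcal L(u,\chi_P)^k$. By \eqref{eq:L}, this is $(-1)^nq^{n/2}F_{d_k,n}(\Theta_P)$. For $a=\Lambda_k$, it is the coefficient of $u^n$ in
\[
\left(\frac{u\mathcal L'(u,\chi_P)}{\mathcal L(u,\chi_P)}\right)^k=\Big(-\sum_{j\geq1}q^{j/2}\Tr(\Theta_P^j)u^j\Big)^k,
\]
namely $(-1)^kq^{n/2}F_{\Lambda_k,n}(\Theta_P)$.
\end{proof}

\section{A monodromy result}\label{sec:monodromy}

In this section $a_1,\dots,a_m$ are independent variables and $K=\overline\F_q(a_1,\dots,a_m)$. Let $C$ be the smooth projective curve over $K$ given by
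\[
y^2=f(x):=(x-a_1)\cdots(x-a_m),
\]
and let $J$ be its Jacobian. The absolute Galois group of $K$ acts on the Tate module $T_2J\cong\Z_2^{2g}$. It preserves the Weil pairing, because $K$ contains all roots of unity. After a choice of symplectic basis, its image is a closed subgroup $G$ of $\Sp_{2g}(\Z_2)$, the group preserving the form with matrix $\Omega=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$. Write
\[
\Gamma(2^r)=\{\gamma\in\Sp_{2g}(\Z_2):\gamma\equiv I\pmod{2^r}\}.
\]

Let $e_i\in J(K)$ be the class of $(a_i,0)-\infty$. Twice this divisor is the divisor of $x-a_i$, so $2e_i=0$. A relation $\sum_{i\in S}e_i=0$ makes $\prod_{i\in S}(x-a_i)$ a square in $\overline K(x,\sqrt f)$, so $S$ must be empty or all of $\{1,\dots,m\}$. Hence the $e_i$ generate all $2^{2g}$ points of $J[2]$, and
\begin{equation}\label{eq:level2}
G\subseteq\Gamma(2).
\end{equation}
We will show that equality holds. The first step is an instance of classical $2$-descent (see Schaefer \cite{Schaefer}, and Zarhin \cite{Zarhin} for explicit halving formulas).

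\begin{lem}\label{lem:roots}
For $i\ne j$, the difference $a_i-a_j$ is a square in $L:=K(J[4])$.
\end{lem}

\begin{proof}
Choose $Q\in J[4]$ with $2Q=e_i$. Since $C$ has a rational point, $J(L)$ is the group of degree $0$ divisors over $L$ modulo principal divisors \cite[Section 1]{Milne}. Let $D$ be such a divisor representing $Q$. Then $(a_i,0)-\infty+2D$ is the divisor of a function $A+By$ with $A,B\in L(x)$.

Push this divisor forward by $x\colon C\to\mathbb P^1$. The result is the divisor of the norm of $A+By$. The image of $D$ has degree $0$, so it is the divisor of some $R\in L(x)^\times$. Therefore
\begin{equation}\label{eq:norm}
A^2-B^2f=c\,(x-a_i)R^2\qquad\text{for some }c\in L^\times.
\end{equation}
After rescaling, we may assume that $A,B,R$ are polynomials with no factor common to all three.

The right side of \eqref{eq:norm} has odd degree. Since $f$ has odd degree, the leading term on the left comes from $-B^2f$. As $f$ is monic, $-c$ is a square in $L$.

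If $R(a_j)=0$, then $A(a_j)=0$, so $(x-a_j)^2$ divides $B^2f$ and $B(a_j)=0$, a contradiction. We may thus set $x=a_j$ in \eqref{eq:norm} and divide, obtaining
\[
a_i-a_j=\frac{A(a_j)^2}{-c\,R(a_j)^2}.\qedhere
\]
\end{proof}

The second step is a lifting lemma in the style of Serre \cite[Chapter IV, \S3.4]{Serre}. It can also be derived from Sato's description of the abelianization of $\Gamma(2)$ \cite{Sato}, and Brumer and Kramer \cite[Section 2]{BK} use transvections in a similar way.

\begin{lem}\label{lem:lift}
Let $H$ be a closed subgroup of $\Gamma(2)$ whose image modulo $4$ has at least $2^{g(2g+1)}$ elements. Then $H=\Gamma(2)$.
\end{lem}

\begin{proof}
Let $\mathfrak s$ be the space of $2g\times2g$ matrices $M$ over $\F_2$ such that $\Omega M$ is symmetric. It has dimension $g(2g+1)$. Symmetric matrices are spanned by the matrices $vv^{\mathsf T}$, with $v$ a standard basis vector or a sum of two. Thus $\mathfrak s$ is spanned by the matrices $\Omega vv^{\mathsf T}$. These have square zero, because $v^{\mathsf T}\Omega v=0$.

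If $r\geq1$ and $I+2^rM\in\Gamma(2^r)$, then $M^{\mathsf T}\Omega+\Omega M\equiv0\pmod2$, which says that $M\bmod2$ lies in $\mathfrak s$. Hence
\[
\mathfrak h_r:=\{M\bmod2\ :\ I+2^rM\in H\cap\Gamma(2^r)\}
\]
is a subspace of $\mathfrak s$. By hypothesis $\mathfrak h_1=\mathfrak s$. The identity
\[
(I+2^rM)^2=I+2^{r+1}(M+2^{r-1}M^2)
\]
shows that every element of $\mathfrak h_r$ with square zero lies in $\mathfrak h_{r+1}$. By induction, $\mathfrak h_r=\mathfrak s$ for all $r$.

It follows that $\Gamma(2^r)\subseteq H\,\Gamma(2^{r+1})$ for all $r\geq1$, and so $\Gamma(2)=H\,\Gamma(2^r)$ for all $r\geq1$. Since $H$ is closed, $H=\Gamma(2)$.
\end{proof}

Fix once and for all a field embedding $\Q_2\hookrightarrow\C$.

\begin{thm}\label{thm:monodromy}
We have $G=\Gamma(2)$. In particular, $G$ is Zariski dense in $\Sp_{2g}(\C)$.
\end{thm}

\begin{proof}
The $g(2g+1)$ differences $a_i-a_j$ with $i<j$ are pairwise non-associate primes of $\overline\F_q[a_1,\dots,a_m]$, so they are independent in $K^\times/K^{\times2}$. By Lemma \ref{lem:roots} and Kummer theory, $[L:K]\geq2^{g(2g+1)}$. The image of $G$ modulo $4$ is $\mathrm{Gal}(L/K)$, so \eqref{eq:level2} and Lemma \ref{lem:lift} give $G=\Gamma(2)$.

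The Zariski closure of $G$ is a group containing the transvections $I+s\,\Omega vv^{\mathsf T}$ for $s\in2\Z$ and $v\in\Z^{2g}$, hence for all complex $s$ and $v$. These generate $\Sp_{2g}(\C)$.
\end{proof}

\section{Equidistribution over irreducible moduli}\label{sec:equi}

In this section we average over $P\in\mathcal P_m$. We first state the general theorem that we quote.

Let $X$ be a smooth, geometrically connected variety of dimension $m$ over $\F_q$. Let $W$ be a lisse sheaf of free $\Z_2$-modules of finite rank on $X$, which we identify with a representation of $\pi_1(X)$. Each $t\in X(\F_q)$ gives a Frobenius element $\Fr_t\in\pi_1(X)$, up to conjugacy. The $\Z_2$-modules $H^i_c(\overline X,W)$ are finitely generated and vanish for $i>2m$. We write $H^i=H^i_c(\overline X,W)\otimes_{\Z_2}\C$ and $W_\C=W\otimes_{\Z_2}\C$.

\begin{thm}[Grothendieck, Deligne]\label{thm:GD}
Suppose that $W$ is pure of weight $w$. Then:
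\begin{enumerate}
\item[(a)] $\sum_{t\in X(\F_q)}\Tr(\Fr_t\mid W_\C)=\sum_{i=0}^{2m}(-1)^i\Tr(\Fr\mid H^i)$.
\item[(b)] $H^{2m}$ is the space of coinvariants of $\pi_1(\overline X)$ in $W_\C$, and $\Fr$ acts on it as $q^m\Fr_t$ for any $t\in X(\F_q)$.
\item[(c)] The eigenvalues of $\Fr$ on $H^i$ have absolute value at most $q^{(w+i)/2}$.
\end{enumerate}
\end{thm}

Part (a) is the trace formula \cite[Rapport, Th\'eor\`eme 3.2]{SGA}, part (b) is Poincar\'e duality in top degree, and part (c) is \cite[Th\'eor\`eme 3.3.1]{Deligne}.

\subsection{Parametrizing a modulus by a root}

The following construction is the twisting device familiar from proofs of the Chebotarev theorem over finite fields. Choose a basis $\beta_1,\dots,\beta_m$ of $\F_{q^m}$ over $\F_q$. For $t=(t_1,\dots,t_m)$, put
\[
a_i(t)=\sum_{j=1}^m\beta_j^{q^{i-1}}t_j,\qquad P_t(x)=\prod_{i=1}^m\big(x-a_i(t)\big).
\]
Galois conjugation permutes the linear forms $a_i$, so $P_t(x)\in\F_q[t_1,\dots,t_m,x]$. Let $X\subset\A^m$ be the open subvariety over $\F_q$ where the discriminant of $P_t$ is nonzero. Let $Y_s\subseteq\A^s$ be the variety over $\overline\F_q$ of $s$-tuples with distinct coordinates.

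\begin{lem}\label{lem:X}
The forms $a_1,\dots,a_m$ give an isomorphism $\overline X\cong Y_m$. The map $t\mapsto P_t$ is $m$-to-one from $X(\F_q)$ onto $\mathcal P_m$, and
\[
0\le q^m-\#X(\F_q)\le\tfrac32q^{m-1}.
\]
\end{lem}

\begin{proof}
The matrix $(\beta_j^{q^{i-1}})$ is invertible by the linear independence of field automorphisms, which gives the first claim. As $t$ runs over $\F_q^m$, the element $a_1(t)$ runs over $\F_{q^m}$, and the $a_i(t)$ are its conjugates. They are distinct exactly when $a_1(t)$ has degree $m$, and then $P_t$ is its minimal polynomial. The proper subfields of $\F_{q^m}$ contain at most $q+\cdots+q^{m-1}\le\frac32q^{m-1}$ elements.
\end{proof}

\begin{lem}\label{lem:betti}
If $\pi_1(\overline X)$ acts trivially on $W/2W$, then $\sum_i\dim H^i\le m!\,\operatorname{rank}W$.
\end{lem}

\begin{proof}
Put $b(Y)=\sum_i\dim H^i_c(Y,\F_2)$. The complement of $Y_s$ in $Y_{s-1}\times\A^1$ is a disjoint union of $s-1$ copies of $Y_{s-1}$, and $b(Y_{s-1}\times\A^1)=b(Y_{s-1})$. The excision sequence gives $b(Y_s)\le s\,b(Y_{s-1})$. Since $b(Y_1)=1$, we get $b(\overline X)\le m!$.

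The exact sequence $0\to W\xrightarrow{2}W\to W/2W\to0$ embeds $H^i_c(\overline X,W)/2$ in
\[
H^i_c(\overline X,W/2W)\cong H^i_c(\overline X,\F_2)^{\operatorname{rank}W}.
\]
The rank of a finitely generated $\Z_2$-module is at most the dimension of its reduction modulo $2$, so the bound follows.
\end{proof}

\subsection{Averages of secular coefficients}

We now follow the method of Deligne's equidistribution theorem \cite[Section 3.5]{Deligne}, which here takes only a few lines.

\begin{thm}\label{thm:equi}
Let $F$ be a polynomial in $\Sc_0,\dots,\Sc_{2g}$ with nonnegative coefficients. For every odd $q$,
\[
\Bigg|\frac1{\#\mathcal P_m}\sum_{P\in\mathcal P_m}F(\Theta_P)-\int_{\USp(2g)}F(U)\,dU\Bigg|\le\frac{3\,m!\,F(I)}{\sqrt q}.
\]
Consequently, for any polynomial $F$ in the secular coefficients, the left side is $O_{g,F}(q^{-1/2})$.
\end{thm}

\begin{proof}
By linearity we may take $F=\Sc_{j_1}\cdots\Sc_{j_r}$. Put $w=j_1+\cdots+j_r$ and $\mu=\int F(U)\,dU$.

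The curves $y^2=P_t(x)$ form a smooth projective family $\pi\colon\mathcal C\to X$. The sheaf $V=R^1\pi_*\Z_2$ is lisse of rank $2g$ and pure of weight $1$. It carries the Weil pairing, which $\Fr_t$ multiplies by $q$ for $t\in X(\F_q)$. By Lemma \ref{lem:X}, the function field of $\overline X$ is $K$, and the generic fiber is the curve $C$ of Section \ref{sec:monodromy}. The absolute Galois group of $K$ surjects onto $\pi_1(\overline X)$, and as a representation of this group $V$ is $(T_2J)^\vee\cong T_2J$. By Theorem \ref{thm:monodromy}, the image of $\pi_1(\overline X)$ acting on $V$ is therefore $\Gamma(2)$.

Let $W=\bigwedge^{j_1}V\otimes\cdots\otimes\bigwedge^{j_r}V$. It has rank $F(I)$ and is pure of weight $w$. By \eqref{eq:L},
\[
\Tr(\Fr_t\mid W_\C)=q^{w/2}F(\Theta_{P_t})\qquad\text{for }t\in X(\F_q).
\]

Both $\Gamma(2)$ and $\USp(2g)$ are Zariski dense in $\Sp_{2g}(\C)$, so the three groups have the same coinvariants in $W_\C$. As $F$ is the character of $\USp(2g)$ on $W_\C$, this space has dimension $\mu$. In particular $0\le\mu\le F(I)$. On $V_\C$ the element $\Fr_t$ is $q^{1/2}$ times a symplectic matrix, so it acts on the coinvariants by the scalar $q^{w/2}$. Theorem \ref{thm:GD}(b) then gives
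\[
\Tr(\Fr\mid H^{2m})=\mu\,q^{m+w/2}.
\]

Since $\Gamma(2)$ acts trivially on $W/2W$, Lemma \ref{lem:betti} applies. Together with Theorem \ref{thm:GD}(c), it bounds the remaining terms of the trace formula, and we obtain
\[
\Bigg|\sum_{t\in X(\F_q)}F(\Theta_{P_t})-\mu\,q^m\Bigg|\le m!\,F(I)\,q^{m-1/2}.
\]
By Lemma \ref{lem:X} and $q\geq3$, replacing $\mu\,q^m$ by $\mu\,\#X(\F_q)$ costs at most $F(I)q^{m-1/2}$, and $\#X(\F_q)\geq q^m/2$. The averages over $X(\F_q)$ and over $\mathcal P_m$ agree. Dividing by $\#X(\F_q)$ and using $2(m!+1)\le3\,m!$ finishes the proof.
\end{proof}

\begin{rem}
The secular coefficients separate the conjugacy classes of $\USp(2g)$. By the Stone--Weierstrass theorem, the average of $F(\Theta_P)$ thus tends to $\int F(U)\,dU$ for every continuous central function $F$.
\end{rem}

\section{Symplectic averages over the quadratic residues modulo $P$}\label{sec:averages}

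It remains to combine Lemma \ref{lem:reduction} with Theorem \ref{thm:equi}. In this section, implied constants depend only on $g$, $k$, and $n$.

\subsection{Average of the divisor function}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The zeta function of $\F_q[T]$ with the Euler factor at $P$ removed is $\mathcal Z_P(u)=(1-u^m)/(1-qu)$. The coefficient of $u^n$ in $\mathcal Z_P(u)^k$ is
\[
\sum_{\substack{f\in\mathcal M_n\\P\nmid f}}d_k(f)=\binom{k+n-1}{k-1}q^n+O(q^{n-m}).
\]
By Lemma \ref{lem:reduction}, $\mathcal S_{d_k,n}(P)$ differs from half of this sum by $O(q^{n/2})$. Since $n\geq1$, this proves \eqref{eq:mean}.

The same lemma gives the exact formula
\[
\Var(\mathcal S_{d_k,n})=\frac{q^n}{4\,\#\mathcal P_m}\sum_{P\in\mathcal P_m}F_{d_k,n}(\Theta_P)^2.
\]
Now $F_{d_k,n}(U)$ is the coefficient of $x^n$ in $\det(I+xU)^k$, so $F_{d_k,n}(I)=\binom{2gk}n$. Theorem \ref{thm:equi} with $F=F_{d_k,n}^2$ yields
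\[
\Bigg|\Var(\mathcal S_{d_k,n})-\frac{q^n}4\int_{\USp(2g)}F_{d_k,n}(U)^2\,dU\Bigg|\le\frac34\,m!\binom{2gk}n^2q^{n-1/2}.
\]
The integrand is continuous and nonnegative, and it is positive at $U=I$ because $n\le2gk$. Hence the integral is positive, and \eqref{eq:var} follows.
\end{proof}

\subsection{Average of the von Mangoldt convolution}

\begin{proof}[Proof of Theorem \ref{thm:vM}]
The sum of $\Lambda_k(f)$ over the $f\in\mathcal M_n$ prime to $P$ is the coefficient of $u^n$ in
\[
\left(\frac{u\mathcal Z_P'(u)}{\mathcal Z_P(u)}\right)^k=\left(\frac{qu}{1-qu}-\frac{mu^m}{1-u^m}\right)^k,
\]
which is $\binom{n-1}{k-1}q^n+O(q^{n-m})$. The first assertion follows from Lemma \ref{lem:reduction} as before.

By Newton's identities, $F_{\Lambda_k,n}$ is a polynomial in the secular coefficients. Lemma \ref{lem:reduction} and Theorem \ref{thm:equi} therefore give
\[
\Var(\mathcal S_{\Lambda_k,n})=\frac{q^n}4\int_{\USp(2g)}F_{\Lambda_k,n}(U)^2\,dU+O(q^{n-1/2}).
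\]
The integral is positive, since $F_{\Lambda_k,n}(I)=\binom{n-1}{k-1}(2g)^k\neq0$.
\end{proof}

\end{document}
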